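\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Eloc}{\mathcal{E}^\Delta_{loc}}
\newcommand{\Gloc}{\mathcal{G}^\Delta_{loc}}
\newcommand{\VSO}{\mathrm{VSO}}
\newcommand{\Lie}{\mathrm{L}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abso}[1]{\lvert#1\rvert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\title{A short proof of the sheaf property\\for nonlinear generalized sections}
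\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of E.~A.~Nigsch's theorem that the local nonlinear generalized sections of a vector bundle form a sheaf. The original proof first turns the test objects into a sheaf. We use instead the two-sided cut-off $\Phi \mapsto \chi\Phi\chi$ of smoothing operators. It glues representatives by an identity free of asymptotics, and it moves test objects between open sets by a single formula. We also recover the canonical embedding of distributions, for which two quantifiers in the original definition of moderateness have to be interchanged. The sheaf property is proved for both orders.
\end{abstract}

{\bfseries MSC2020 Classification:} 46F30, 46T30

\section{Introduction}

By a result of L.~Schwartz \cite{Schwartz}, no associative differential algebra containing the distributions can retain both their derivatives and the product of continuous functions. J.~F.~Colombeau \cite{Col} showed that the product of smooth functions can be retained. His algebras were later made diffeomorphism invariant \cite{found} and carried over to manifolds \cite{global} and to tensor fields \cite{global2}.

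For a vector bundle $E \to M$, Nigsch \cite{N} constructed spaces $\Gloc(U,E)$ of generalized sections whose representatives are smooth functions of smoothing operators. His central structural result is that these spaces, unlike those of \cite{global2}, form a sheaf, and that the canonical embedding of distributions is a sheaf morphism (\cite[Theorems 8.10, 6.4 and 8.11]{N}; we quote the arXiv text throughout). The proof has three stages:
\begin{enumerate}[label=(\roman*)]
\item Restriction maps for smoothing operators are built from partitions of unity. Localizing nets, taken modulo nets that vanish locally for small $\e$, are shown to form a presheaf and then a sheaf (\cite[5.6--5.10]{N}).
\item The conditions defining test objects are shown to be local in this sheaf, and an extension property is deduced (\cite[5.11--5.13]{N}). It implies that moderateness and negligibility are local.
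\item Representatives are glued by means of the maps from (i). The result is evaluated on test objects twice, once for moderateness and once for comparison with the given data.
\end{enumerate}
A sheaf of localizing nets also underlies the scalar case \cite{Nfa} and the later axiomatic treatment of Debrouwere and Nigsch \cite{DN}, which covers ultradistributions as well. For related algebras on open subsets of $\bR^n$ see \cite{GN}.

Our purpose is to prove the theorem without this auxiliary sheaf. The constructions in (i) and (ii) are replaced by the formula
\[ \Phi'_\e = \chi\Phi_\e\chi + (1-\chi^2)\Theta_\e, \]
where $(\Theta_\e)_\e$ is one fixed test object. It restricts and extends test objects alike. In stage (iii), gluing with $\chi\Phi\chi$ gives a representative that is locally \emph{equal} to a combination of the given ones, so that nothing has to be estimated. No result of \cite{N} is used. In particular, we prove the two facts that are imported there from \cite{Nfa}, namely the existence of test objects and of restrictions of representatives.

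Both steps have precedents for other algebras on $\bR^n$. Proposition \ref{exchange} is the analogue of property (LSK4) of the smoothing kernels in \cite{Nnew}, where it is used to localize the tests, and the completion of a cut-off kernel by a fixed one occurs in \cite{global}. Gluing with cut-off arguments is classical (\cite[Section 8]{found}). That such cut-offs have no effect on small open sets is exploited in \cite{Nasy}, for an algebra defined without test objects. What we add is that two-sided cut-offs, familiar from the patching of pseudodifferential operators, make these devices work for the basic spaces and test objects of \cite{N}, and that they suffice.

\section{Preliminaries}

Let $M$ be a paracompact Hausdorff manifold of dimension $n$. We fix a vector bundle $E$ and a finite set $\Delta$ of vector bundles over $M$, all real or all complex. The letters $U,V,W,O$ denote open subsets of $M$, and $W \Subset U$ means that $\overline W$ is a compact subset of $U$. Nets are indexed by $\e \in (0,1]$, and asymptotic statements refer to $\e \to 0$.

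The topology of the space $\Gamma(U,E)$ of smooth sections is given by the seminorms $\norm{s}_{K,k} = \max_{l \le k}\sup_K \abso{\nabla^l s}$, where $K \subseteq U$ is compact and metrics and connections are chosen once on all of $M$. The space $\cD'(U,E)$ of distributional sections has the strong topology. Spaces $\cL(\cdot,\cdot)$ of continuous linear maps have the topology of bounded convergence.

A map between locally convex spaces is smooth if it takes smooth curves to smooth curves \cite{KM}. Continuous linear and bilinear maps are smooth, and smoothness of a map into $\Gamma(U,E)$ can be checked on an open cover of $U$. Differentials are given by
\begin{equation}\label{diff}
\ud^jR(\Phi_0)(\Phi_1,\dots,\Phi_j) = \partial_{t_1}\cdots\partial_{t_j}\big|_{t=0}\, R(\Phi_0 + t_1\Phi_1 + \dots + t_j\Phi_j).
\end{equation}

Every open cover $(U_\lambda)_\lambda$ of $U$ admits a \emph{partition with cut-offs} $(f_i,\chi_i)_i$. By this we mean functions $f_i,\chi_i \in C_c^\infty(U_{\lambda(i)})$ such that $(\supp f_i)_i$ is locally finite in $U$, $\sum_i f_i = 1$ on $U$, and $\chi_i = 1$ near $\supp f_i$.

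\subsection{Smoothing operators}

The space of vector smoothing operators over $U$ is
\[ \VSO(U) := \prod_{G \in \Delta} \cL(\cD'(U,G),\Gamma(U,G)). \]
With $F := \bigoplus_{G\in\Delta} G$, we view $\Phi = (\Phi_G)_G$ as a diagonal operator $\cD'(U,F) \to \Gamma(U,F)$. Functions are identified with multiplication operators, and compactly supported sections are extended by zero. Thus every $\chi \in C_c^\infty(U \cap V)$ gives a continuous linear map
\[ \VSO(U) \to \VSO(V), \qquad \Phi \mapsto \chi\Phi\chi. \]

For $\Phi \in \VSO(U)$, $\Phi' \in \VSO(V)$ and $W \subseteq U \cap V$ we write $\Phi \equiv_W \Phi'$ if
\[ \Phi(u|_U)|_W = \Phi'(u|_V)|_W \qquad \text{for all } u \in \cD'(M,F). \]
Since compactly supported distributions are dense, one may equally let $u$ range over $\cD'(U \cup V,F)$. The relation $\equiv_W$ is an equivalence relation and is compatible with linear combinations.

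For $W \Subset V \subseteq U$, choose $\theta \in C_c^\infty(V)$ equal to $1$ on $W$ and put $(e_W\Phi)(u) := \theta\,\Phi(u|_V)$. This defines a continuous linear map
\begin{equation}\label{ext}
e_W \colon \VSO(V) \to \VSO(U) \quad\text{with}\quad e_W\Phi \equiv_W \Phi.
\end{equation}

\section{The basic space}

In this section we restrict and glue representatives. No nets are involved.

\begin{definition}
A smooth map $R \colon \VSO(U) \to \Gamma(U,E)$ is \emph{local} if $\Phi \equiv_W \Phi'$ implies $R(\Phi)|_W = R(\Phi')|_W$. The space of these maps is $\Eloc(U,E)$. Smooth sections belong to it as constant maps.
\end{definition}

A bilinear differential operator $B$ between spaces of smooth sections acts on local maps by $B(R,S)(\Phi) := B(R(\Phi),S(\Phi))$. This covers multiplication by scalars, tensor products, contractions and covariant derivatives $(X,s) \mapsto \nabla_Xs$.

\begin{lemma}\label{restrict}
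For $V \subseteq U$ and $R \in \Eloc(U,E)$ there is exactly one $R|_V \in \Eloc(V,E)$ such that, for $\Phi \in \VSO(V)$, $\Phi' \in \VSO(U)$ and $W \subseteq V$,
\begin{equation}\label{char}
\Phi \equiv_W \Phi' \quad\Longrightarrow\quad R|_V(\Phi)|_W = R(\Phi')|_W.
\end{equation}
These restrictions make $\Eloc(\_,E)$ a presheaf of $C^\infty$-modules and commute with the operations $B$.
\end{lemma}

\begin{proof}
Condition \eqref{char} forces $R|_V(\Phi)|_W = R(e_W\Phi)|_W$ for $W \Subset V$. By locality of $R$ these sections coincide on overlaps, and each depends smoothly on $\Phi$. So they define a smooth map $R|_V$. If $\Phi \equiv_W \Phi'$, then $e_{W'}\Phi \equiv_{W'} \Phi'$ for all $W' \Subset W$, which gives \eqref{char}. Likewise $\Phi_1 \equiv_W \Phi_2$ in $\VSO(V)$ implies $e_{W'}\Phi_1 \equiv_{W'} e_{W'}\Phi_2$, so $R|_V$ is local.

Let $W \Subset V' \subseteq V$ and $\Phi \in \VSO(V')$. By \eqref{ext} there are $\Phi' \in \VSO(V)$ and $\Phi'' \in \VSO(U)$ with $\Phi \equiv_W \Phi' \equiv_W \Phi''$. On $W$, both $(R|_V)|_{V'}(\Phi)$ and $R|_{V'}(\Phi)$ equal $R(\Phi'')$. Hence restriction is transitive. Its defining formula shows that it is $C^\infty$-linear and commutes with $B$.
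\end{proof}

Property \eqref{char} is also what defines restriction in \cite[Theorem 8.5]{N}, so the two presheaves are the same.

\begin{lemma}\label{glue}
Let $(U_\lambda)_\lambda$ be an open cover of $U$, $(f_i,\chi_i)_i$ a partition with cut-offs for it, and $R_\lambda \in \Eloc(U_\lambda,E)$. Then
\[ R(\Phi) := \sum_i f_i\, R_{\lambda(i)}(\chi_i\Phi\chi_i) \]
defines an element of $\Eloc(U,E)$. For $x \in U$ let $J$ be the finite set of indices $i$ with $x \in \supp f_i$. Then every sufficiently small open neighborhood $V$ of $x$ satisfies
\begin{equation}\label{exact}
R|_V = \sum_{i \in J} f_i\, R_{\lambda(i)}|_V, \qquad \sum_{i \in J} f_i|_V = 1.
\end{equation}
\end{lemma}

\begin{proof}
The sum is locally finite on $U$, so $R$ is smooth. It is local because $\Phi \equiv_W \Phi'$ implies $\chi_i\Phi\chi_i \equiv_{W \cap U_{\lambda(i)}} \chi_i\Phi'\chi_i$.

Let $V$ be so small that $\chi_i = 1$ on $V$ for $i \in J$, and $f_i = 0$ on $V$ for $i \notin J$. Take $\Phi \in \VSO(V)$ and $W \Subset V$. For $i \in J$ we have $(\chi_iu)|_V = u|_V$ for all $u$, and therefore $\chi_i(e_W\Phi)\chi_i \equiv_W \Phi$. By \eqref{char},
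\[ R|_V(\Phi) = R(e_W\Phi) = \sum_{i \in J} f_i\,R_{\lambda(i)}|_V(\Phi) \quad\text{on } W. \qedhere \]
\end{proof}

\section{Test objects}

Test objects approximate the identity and $0$-test objects approximate zero. To be able to cut them off, we allow any multiplication operator as the limit.

\begin{definition}
A net $(\Phi_\e)_\e$ in $\VSO(U)$ has \emph{weight} $a \in C^\infty(U)$ if the following hold.
\begin{enumerate}[label=(T\arabic*)]
\item If $K \subseteq O \subseteq U$ with $K$ compact, there is $\e_0$ such that $u|_O = 0$ implies $(\Phi_\e u)|_K = 0$, for all $\e \le \e_0$ and $u \in \cD'(U,F)$.
\item $\Phi_\e \to a$ in $\cL(\cD'(U,F),\cD'(U,F))$.
\item For each continuous seminorm $p$ on $\VSO(U)$ there is $N$ with $p(\Phi_\e) = O(\e^{-N})$.
\item For each continuous seminorm $p$ on $\cL(\Gamma(U,F),\Gamma(U,F))$ and each $m \in \bN$, $p(\Phi_\e - a) = O(\e^m)$.
\end{enumerate}
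Nets of weight $1$ are \emph{test objects}, and nets of weight $0$ are \emph{$0$-test objects}.
\end{definition}

\begin{remark}
These are the ($0$-)test objects of \cite[Definition 5.1]{N}. Only (T1) is phrased differently there: given a Riemannian metric, each point is to have a neighborhood $V$ such that, for every $r>0$ and then all small $\e$, $u|_{B_r(x)} = 0$ implies $(\Phi_\e u)(x) = 0$ for all $u$ and all $x \in V$. To deduce (T1), cover $K$ by finitely many such $V$ and take $r < \operatorname{dist}(K,U \setminus O)$. Conversely, take $V \Subset U$ and apply (T1) to finitely many pairs $K_l \subseteq O_l$ with $\overline V \subseteq \bigcup_l K_l$ and $\operatorname{diam} O_l < r$. The metric-free form follows \cite{DN}.
\end{remark}

\begin{lemma}\label{rules}
\begin{enumerate}[label=(\roman*)]
\item If $(\Phi_\e)_\e$ has weight $a$ on $U$ and $\chi \in C_c^\infty(U \cap V)$, then $(\chi\Phi_\e\chi)_\e$ has weight $\chi^2a$ on $V$.
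\item If $(\Phi_{i,\e})_\e$ has weight $a_i$ on $U$ and the supports of $h_i \in C^\infty(U)$ form a locally finite family, then $(\sum_i h_i\Phi_{i,\e})_\e$ has weight $\sum_i h_ia_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $A \mapsto \chi A\chi$ is linear and continuous on each operator space in (T2)--(T4), and it sends $a$ to $\chi^2a$. For (T1), apply the hypothesis to $K \cap \supp\chi \subseteq O \cap U$.

(ii) The map $A \mapsto h_iA$ is continuous on the same spaces and preserves (T1). This settles finite sums. A continuous seminorm on $\Gamma(U,F)$ or $\cD'(U,F)$ depends only on the restriction to some $W \Subset U$; for $\cD'$ this holds because a bounded set of test sections has a common compact support. Thus each seminorm, and each $K$ in (T1), involves only a fixed finite set of summands.
\end{proof}

We obtain one test object from the usual truncated mollifier (cf.\ \cite[Section 9]{Nfa}).

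\begin{lemma}\label{exist}
There is a test object $(\Theta_\e)_\e$ on every $U$.
\end{lemma}

\begin{proof}
Choose an even function $\kappa \ge 0$ in $C_c^\infty(\bR^n)$, supported in the unit ball and equal to $1$ near $0$. Let $\rho$ be the real Schwartz function with $\hat\rho = \kappa$. The functions $\rho_\e(z) := \rho(z)\kappa(\sqrt\e z)$ are bounded in $\mathcal S(\bR^n)$, and $\norm{\rho_\e - \rho}_{L^1} = O(\e^m)$ for all $m$. Let $C_\e$ be convolution with $\e^{-n}\rho_\e(z/\e)$, which is supported in $\abso z \le \sqrt\e$. Its Fourier multiplier satisfies
\begin{align*}
\abso{\hat\rho_\e(\e\xi)} &\le c_m(1+\e\abso\xi)^{-m} \le c_m\e^{-m}(1+\abso\xi)^{-m},\\
\abso{\hat\rho_\e(\e\xi) - 1} &\le \norm{\rho_\e-\rho}_{L^1} + \abso{\kappa(\e\xi)-1} \le c_m\e^m(1+\abso\xi)^m.
\end{align*}
On Sobolev spaces we therefore have, for all $s \in \bR$ and $m \in \bN$,
\begin{equation}\label{sob}
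\norm{C_\e}_{H^s \to H^{s+m}} = O(\e^{-m}), \qquad \norm{C_\e - \id}_{H^s \to H^{s-m}} = O(\e^m).
\end{equation}

Cover $U$ by charts over which all $G \in \Delta$ are trivial, and take a partition with cut-offs $(f_i,\chi_i)_i$. Acting componentwise in the chart, $\chi_iC_\e\chi_i$ is an element of $\VSO(U)$. It satisfies (T1) by the support condition. Multiplication by $\chi_i$ takes a bounded set of distributions to a bounded set in some $H^s$, and a bounded set of smooth sections to a bounded set in every $H^s$. So \eqref{sob} and the Sobolev embedding theorem give (T2)--(T4) with weight $\chi_i^2$. By Lemma \ref{rules} (ii), $\Theta_\e := \sum_i f_i\chi_iC_\e\chi_i$ has weight $\sum_i f_i\chi_i^2 = 1$.
\end{proof}

The next statement is all that the sheaf property requires of test objects.

\begin{proposition}\label{exchange}
Let $W \Subset U \cap V$ and $c \in \{0,1\}$. For each net $(\Phi_\e)_\e$ of weight $c$ on $U$ there is a net $(\Phi'_\e)_\e$ of weight $c$ on $V$ with $\Phi'_\e \equiv_W \Phi_\e$ for small $\e$.
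\end{proposition}

\begin{proof}
Take $\chi \in C_c^\infty(U \cap V)$ equal to $1$ on an open set $O \supseteq \overline W$, and a test object $(\Theta_\e)_\e$ on $V$. By Lemma \ref{rules},
\[ \Phi'_\e := \chi\Phi_\e\chi + c\,(1-\chi^2)\Theta_\e \]
has weight $c\chi^2 + c(1-\chi^2) = c$. On $W$ we have $\Phi'_\e(u|_V) = \Phi_\e(\chi u)$. As $u - \chi u$ vanishes on $O$, (T1) shows that this equals $\Phi_\e(u|_U)$ on $W$ for all $\e$ below a bound independent of $u$.
\end{proof}

\section{The quotient construction}

For $R \in \Eloc(U,E)$, compact $K \subseteq U$ and $j,k \in \bN_0$, let $T_{K,k,j}(R)$ be the set of all nets
\begin{equation}\label{test}
\e \mapsto \norm{\ud^jR(\Phi_{0,\e})(\Phi_{1,\e},\dots,\Phi_{j,\e})}_{K,k},
\end{equation}
where $(\Phi_{0,\e})_\e$ is a test object and the other arguments are $0$-test objects on $U$. Nets which coincide for small $\e$ are identified.

\begin{definition}
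$R$ is \emph{negligible} if every net in every $T_{K,k,j}(R)$ is $O(\e^m)$ for all $m$. For calling $R$ \emph{moderate} there are two conventions:
\begin{enumerate}
\item[(M1)] for all $K,k,j$ there is $N$ such that every net in $T_{K,k,j}(R)$ is $O(\e^{-N})$;
\item[(M2)] for all $K,k,j$, every net in $T_{K,k,j}(R)$ is $O(\e^{-N})$ for some $N$.
\end{enumerate}
$\Gloc(U,E)$ is the space of moderate elements modulo negligible ones. For the trivial line bundle we write $\Gloc(U)$.
\end{definition}

The order of quantifiers in (M1) is that of \cite{N}, and the order in (M2) is that of \cite{DN}. Unless one is specified, either may be used.

Each bilinear differential operator satisfies estimates $\norm{B(s,t)}_{K,k} \le C\norm s_{K,k'}\norm t_{K,k'}$. By the Leibniz rule for \eqref{diff}, $B(R,S)$ is thus moderate if $R$ and $S$ are, and negligible if moreover one of them is. Smooth sections are moderate. Hence the moderate and the negligible elements form $C^\infty(U)$-modules, and $\Gloc(U,E)$ is a module over the algebra $\Gloc(U)$.

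\begin{remark}
In \cite[Definition 6.1]{N} the estimates are required uniformly on \emph{uniform} sets of ($0$-)test objects, that is, sets on which the four defining conditions hold uniformly. This gives the same notions, by a diagonal argument as in \cite[Theorem 6.2]{N}. Let $s_\e \in [0,\infty]$ be the supremum of \eqref{test} over tuples from such sets. For each $\e$ pick a tuple whose value at $\e$ is at least $\frac12\min(s_\e,e^{1/\e})$, and keep its term of index $\e$. By uniformity these terms again form a tuple of ($0$-)test objects. A bound $O(\e^q)$, $q \in \mathbb Z$, for this one tuple implies $s_\e = O(\e^q)$.
\end{remark}

\begin{proposition}\label{local}
Let $R \in \Eloc(U,E)$. If $K \subseteq V \subseteq U$ with $K$ compact, then
\[ T_{K,k,j}(R|_V) = T_{K,k,j}(R). \]
Consequently, moderateness and negligibility pass to restrictions, and $R$ has either property if its restrictions to the members of an open cover do.
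\end{proposition}

\begin{proof}
Choose $W$ with $K \subseteq W \Subset V$. Given a tuple as in \eqref{test} on either of $U$ and $V$, Proposition \ref{exchange} yields one on the other set such that, for small $\e$ and all $t \in \bR^j$,
\[ \Phi_{0,\e} + \sum_{l=1}^j t_l\Phi_{l,\e} \;\equiv_W\; \Phi'_{0,\e} + \sum_{l=1}^j t_l\Phi'_{l,\e}. \]
By \eqref{char} and \eqref{diff}, the two tuples give the same net \eqref{test}. This proves the equality, and with it the claim on restrictions. Given an open cover of $U$, write a compact set $K \subseteq U$ as a finite union of compact sets $K_l$, each inside one member of the cover. The last claim follows from $\norm\cdot_{K,k} = \max_l\norm\cdot_{K_l,k}$.
\end{proof}

\section{The sheaf property}

\begin{theorem}\label{sheaf}
Under either convention for moderateness, $\Gloc(\_,E)$ is a sheaf of $\Gloc$-modules on $M$.
\end{theorem}

\begin{proof}
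By Lemma \ref{restrict} and Proposition \ref{local} it is a presheaf of $\Gloc$-modules, and a section vanishing on an open cover is zero.

Let $(U_\lambda)_\lambda$ be an open cover of $U$, and let $R_\lambda \in \Eloc(U_\lambda,E)$ be moderate with negligible differences on the overlaps. Take $R$ from Lemma \ref{glue}. By \eqref{exact}, each point of $U_\mu$ has a neighborhood $V \subseteq U_\mu$ on which
\[ R|_V - R_\mu|_V = \sum_{i \in J} f_i\,\bigl(R_{\lambda(i)}|_V - R_\mu|_V\bigr). \]
The right-hand side is negligible, so $R|_{U_\mu} - R_\mu$ is negligible by Proposition \ref{local}. In particular every $R|_{U_\mu}$ is moderate, and by the same proposition so is $R$. Its class restricts to $[R_\mu]$ for all $\mu$.
\end{proof}

\subsection{The embedding of distributions}

Let $E \in \Delta$. For $u \in \cD'(U,E)$ put $(\iota u)(\Phi) := \Phi_E(u)$.

\begin{theorem}\label{embed}
With convention {\rm(M2)}, $\iota$ induces an injective sheaf morphism $\cD'(\_,E) \to \Gloc(\_,E)$, and $[\iota s] = [s]$ for smooth sections $s$. In particular, $[\iota s] \otimes [\iota t] = [\iota(s \otimes t)]$ for smooth $s,t$ whenever $\Delta$ contains the three bundles involved.
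\end{theorem}

\begin{proof}
The map $\iota u$ is linear, continuous and local. Its first differential is $\Psi \mapsto \Psi_E(u)$, and the higher ones vanish. So $\iota u$ is moderate by (T3), and $\iota s - s$ is negligible by (T4). If $\iota u$ is negligible, then $u = \lim_{\e \to 0}(\iota u)(\Theta_\e) = 0$ by (T2) and Lemma \ref{exist}. Finally, $\iota(u|_V)$ has property \eqref{char} by the definition of $\equiv_W$, so it equals $(\iota u)|_V$.
\end{proof}

\begin{remark}
Theorem \ref{embed} is false under (M1), so \cite[Theorems 6.4 and 8.11]{N} have to be read with (M2). Let $M = \bR^n$ with $n \ge 1$, let $E$ be the trivial line bundle and $\Delta = \{E\}$. Construct $\Theta_\e$ as in Lemma \ref{exist} in the standard chart. For every $q \in \bN$ the net $(\Theta_{\e^q})_\e$ is a test object, and
\[ (\iota\delta)(\Theta_{\e^q})(0) = \rho(0)\,\e^{-nq}, \qquad \rho(0) > 0. \]
Hence no single exponent $N$ serves for all test objects.
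\end{remark}

\subsection{Derivatives}

We have seen that all operations $B$ pass to the quotient and commute with restriction. Thus tensor products, contractions and the derivatives $\nabla_X$ and $\Lie_X$, applied for fixed $\Phi$ with smooth or generalized $X$, are sheaf morphisms.

For natural bundles and a smooth vector field $X$, the same holds for the second Lie derivative of \cite{N},
\[ (\widehat\Lie_XR)(\Phi) := \Lie_X(R(\Phi)) - \ud R(\Phi)([\Lie_X,\Phi]), \]
which satisfies $\widehat\Lie_X\iota u = \iota\Lie_Xu$ by direct substitution. Indeed, $\Phi \mapsto [\Lie_X,\Phi]$ respects $\equiv_W$, so by \eqref{diff} and \eqref{char} the operator $\widehat\Lie_X$ preserves locality and commutes with restriction. The commutator is continuous on the spaces in (T2)--(T4) and annihilates constants. It also preserves (T1), as one sees by enlarging $K$ to a compact neighborhood inside $O$. It therefore takes nets of weight $0$ or $1$ to nets of weight $0$. By the product rule, each net in $T_{K,k,j}(\widehat\Lie_XR)$ is bounded by a linear combination of nets from $T_{K,k+1,j}(R)$ and $T_{K,k,j+1}(R)$. So $\widehat\Lie_X$ preserves moderateness and negligibility.

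\end{document}
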